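\documentclass[12pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ML}{\operatorname{ML}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{{\mathbf H}}

\begin{document}

\title{An inverse theorem for lonely runners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $n$ speeds form a counterexample to the lonely runner
conjecture, or a tight instance of it, then at least $n/13$ of them are
rational linear combinations of a bounded number of them, with numerators
and denominators bounded by a fixed power of $n$. More generally, a positive
proportion of the speeds have this form whenever the maximum loneliness is
$O(1/n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a set of $n$ positive integers, called speeds, and let
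\[
\ML(V)=\max_{t\in{\mathbb R}}\min_{v\in V}\|vt\|,
\]
where $\|\cdot\|$ is the distance to the nearest integer. The union bound
gives $\ML(V)\ge1/(2n)$, and the lonely runner conjecture of Wills and Cusick
is that $\ML(V)\ge1/(n+1)$. What can make $\ML(V)$ as small as $K/n$ in the
first place? If the runners behaved independently, they would all be at least
$K/n$ from the origin for about $e^{-2K}$ of the time. The obvious obstruction
is the pigeonhole principle: if $V$ consists of the positive differences of a
set $A$, then $\ML(V)\le1/|A|$. Taking for $A$ a generalized arithmetic
progression of rank $r$, we get $\ML(V)\le2^{r-1}/n$. It is natural to ask
whether some structure of this kind must always be present.

Much of what is known concerns small speeds. Tao \cite{T} proved the
conjecture for speeds up to $1.2n$. Using coprime matchings, Bohman and Peng
\cite{BP} reached $(2-o(1))n$, and Pomerance \cite{Po} reached
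$2n-O((\log n)^2)$, leaving $2n$ and the full conjecture as challenges. The
range $(2+\epsilon)n$ has since been reached, see \cite{DN} and \cite{Pe}. For
unrestricted speeds the union bound was improved by Tao \cite{T} and Bedert
\cite{Be}, and then by a constant factor by Hu and Jing. The record reported
in \cite{Pe}, where further references may be found, is $0.561/n$ for large $n$.

As for the structure of a counterexample, Tao \cite{T} showed that it suffices
to consider speeds up to $n^{O(n^2)}$; see also \cite{GK}. Malikiosis, Santos,
and Schymura \cite{MSS} lowered this to $n^{2n}$, given the conjecture for
fewer speeds. Czerwi\'nski \cite{C} and Bedert \cite{Be} showed that speeds
without small linear relations are very lonely, and Beck and Everett \cite{BE}
recently proved the following.

\medskip
\noindent{\bf Theorem A}. {\it If $n\ge2$ and $\ML(V)\le1/(n+1)$, then
$\sum_{v\in V}c_vv=0$ for some integers $c_v$ with
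$0<\sum|c_v|\le2n+3$.}
\medskip

Theorem A provides one relation, which may involve all of the speeds. We
obtain a number of independent relations that is linear in $n$, each of
bounded length. The height $\hgt(\beta)$ of a rational $\beta=a/b$ in lowest
terms is $\max\{|a|,|b|\}$.

\begin{theorem}
\label{thm:main}
For each $K\ge1$ there is a constant $C$ with the following property. If $V$
is a set of $n\ge2$ speeds with $\ML(V)\le K/n$, then there are
$v_1,\dots,v_r\in V$, with $r\le C$, such that at least $e^{-2K}n/(3K)$ members
of $V$ have the form
\begin{equation}
\label{eq:form}
\beta_1v_1+\dots+\beta_rv_r,\qquad \beta_i\in{\mathbb Q},\quad
\hgt(\beta_i)\le n^C.
\end{equation}
When $K=1$, at least $n/13$ members of $V$ have this form.
\end{theorem}

So the conjecture holds for all sets without this structure, and no hypothesis
on smaller numbers of runners is needed. Apart from the constants, neither the
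bound on $r$ nor the bound on the heights can be improved. Counting the
expressions \eqref{eq:form} shows that the heights must be allowed to reach a
power of $n$, and the progressions above show that $r$ must grow with $K$.

We deduce Theorem \ref{thm:main} from the fact that once such a structured
part is removed, the remaining runners are, up to a small error, at least as
often lonely as independent ones would be. Let $\Lambda(V,\delta)$ be the
measure of the set of $t\in[0,1]$ with $\|vt\|\ge\delta$ for all $v\in V$.

\begin{theorem}
\label{thm:measure}
For each $K\ge1$ and $\epsilon>0$ there is a constant $C$ with the following
property. For every set $V$ of $n\ge2$ speeds there are $v_1,\dots,v_r\in V$,
with $r\le C$, and a set $V_0\subset V$ of speeds of the form \eqref{eq:form},
such that for $0<\delta\le K/n$,
\[
\Lambda(V\setminus V_0,\delta)\ge\exp(-2\delta|V\setminus V_0|)-\epsilon.
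\]
\end{theorem}

One consequence of Theorem \ref{thm:main} is that counterexamples are
extremely rare as soon as the speeds range up to a fixed power of $n$. At most
$X^{C+12n/13}n^{O(n)}$ sets of $n$ speeds in $[1,X]$ have $\ML(V)\le1/n$. For
a suitable constant $C'$, large $n$, and $X\ge n^{C'}$, this is a proportion at
most $X^{-n/14}$ of all such sets. Our results do not prove the conjecture.
Nor do they reduce it to speeds of polynomial size, since they control only a
positive proportion of $V$. We have not computed $C$.

\section{The set up}

Given $n$ and a positive integer $R$, the \emph{$R$-flat} generated by integers
$z_1,\dots,z_r$, where $r\le R$, is the set of numbers $\sum\beta_iz_i$ with
$\hgt(\beta_i)\le n^R$. Let $n$ tend to infinity through some sequence, and
let $V=V_n$ be a set of at most $n$ speeds. We say $V$ is \emph{diffuse} if for
each fixed $R$, the largest number of its members in an $R$-flat is $o(n)$.

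\begin{proposition}
\label{prop:poisson}
If $V$ is diffuse and $\delta=O(1/n)$, then
\[
\Lambda(V,\delta)\ge\exp(-2\delta|V|)-o(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:measure}]
Given $K,\epsilon$, there is an $R$ such that
$\Lambda(W,\delta)\ge\exp(-2\delta|W|)-\epsilon$ whenever $\delta\le K/n$,
$|W|\le n$, and no $R$-flat has more than $n/R$ members of $W$. Otherwise,
exceptions with $R\to\infty$ would contradict Proposition \ref{prop:poisson}.
Starting with $V$, as long as some $R$-flat contains more than $n/R$ of the
remaining speeds, remove them. The set $V_0$ of removed speeds lies in an
$R^2$-flat. Choose members of $V_0$ whose coefficient vectors form a basis for
the span of all of the coefficient vectors. Cramer's rule then gives
\eqref{eq:form}, and Theorem \ref{thm:measure} follows.

If $\ML(V)\le K/n$, then $\Lambda(V,K/n)=0$. With $x=2K|V_0|/n$, the union
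bound applied to $V_0$ gives $x\ge e^{x-2K}-\epsilon$. Taking
$\epsilon=e^{-2K}/3$ proves the first claim of Theorem \ref{thm:main}. For the
second, take $\epsilon=0.003$ and note that $e^{x-2}-x>0.003$ for
$0\le x\le2/13$.
\end{proof}

Most of our work goes into a statement about linear relations, in which the
time $t$ does not appear. Fix $j\ge2$. An \emph{edge} is a list
$e=(u_0,\dots,u_j;c_0,\dots,c_j)$, where the $u_i$ are in $V$ and the $c_i$ are
nonzero integers with greatest common divisor 1, such that
\[
c_0u_0+\dots+c_ju_j=0,\qquad |e|:=\max_i|c_i|\le n^2.
\]
A measure on edges is \emph{symmetric} if it is invariant under permutations
of the subscripts.

\begin{proposition}
\label{prop:edges}
Fix $j\ge2$ and $K\ge1$. Suppose that for each $n$ there is a symmetric
probability measure $\mu$ on edges such that, for every $U\in V^j$ and every
edge $e$,
\begin{equation}
\label{eq:mu}
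\mu\big((u_1,\dots,u_j)=U\big)\le\frac K{n^j},\qquad
\mu(e)\le\frac K{n^j|e|}.
\end{equation}
Then $V$ is not diffuse.
\end{proposition}

We use four standard results on finite sets of rationals, all of which are in
\cite{TV}. Here $M\ge2$.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers) If $a+b=c+d$ has at least $|X|^3/M$
solutions in $X$, then some $A\subset X$ has $|A|\ge|X|/M^{O(1)}$ and
$|A+A|\le M^{O(1)}|A|$.
\item (Pl\"unnecke--Ruzsa) If $|A+A|\le M|A|$, then any sum of $k$ sets $\pm A$
has at most $M^k|A|$ members.
\item (Ruzsa covering) If $|X+B|\le M|B|$, then $X\subset B-B+T$ for some $T$
with $|T|\le M$.
\item (Freiman) If $A\subset{\mathbb Z}$ and $|A+A|\le M|A|$, then $A$ lies in
a generalized arithmetic progression of rank $O_M(1)$ and volume $O_M(|A|)$.
\end{itemize}

\subsection{Sketch of the proof}

For Proposition \ref{prop:poisson} we show that the number of runners near the
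origin, suitably counted, has Poisson moments outside of a rare event. This
can only fail if linearly related runners are often near the origin together.
A relation with largest coefficient $X$ has an effect of relative size $1/X$,
and so a failure produces a measure as in \eqref{eq:mu}.

If the coefficients in Proposition \ref{prop:edges} are bounded, Freiman's
theorem applies. It also applies if they become bounded after each speed is
rescaled, as can happen when $V$ is made of clusters $\{z/c:D\le c\le2D\}$. So
we rescale as well as we can, reaching coefficients of some large height $h$.
The rescaled speeds then fall into sets $A$ with doubling $h^{O(1)}$. This is
too weak for a bounded rank, but the factor $1/|e|$ in \eqref{eq:mu}
compensates: it forces about $h^c$ essentially different relations for each
choice of speeds. Chaining $r$ relations, we find many members of $A$ that are
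combinations of the same $O(r)$ speeds. We use these as digits in a base
$\alpha$ for which $A+\alpha A$ is small. With $J$ digits there are
$h^{cJ\log r}$ formally different sums, but only $nh^{O(J)}$ values. So for a
large constant $r$ and $h^J$ about $n$, two sums agree, which gives a relation
of bounded length and polynomial height. A last counting argument shows that
such relations are too common for $V$ to be diffuse.

Relating intersections of the sets $\{t:\|vt\|<\delta\}$ to linear relations
is an idea found in \cite{C} and \cite{T}. Lemma \ref{lem:indep} is a form of
the Kubilius model \cite{K}, and our use of the covering lemma to bound sums
of dilates follows Bukh \cite{Bu}.

\section{The proof of Proposition \ref{prop:poisson}}

In this section we assume Proposition \ref{prop:edges}. We may pass to
subsequences, and the case $n\delta\to0$ is trivial, so we assume that
$\delta\asymp1/n$. Let $t$ be uniform modulo 1.

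Let $S=S(t)$ be the set of $v\in V$ such that $\|vt\|<\delta$ and the integer
nearest to $vt$ is divisible by no member of
\[
\{v/\gcd(v,w):w\in V,\ w<v\}\cap[1,n^2].
\]
If this last condition fails on account of $w$, then $\|wt\|<\delta$ too.
Considering the least speed near the origin, we see that
$\Lambda(V,\delta)=\Pr(S=\emptyset)$. Put $p_v=\Pr(v\in S)\le2\delta$.

Call an integer relation \emph{short} if its coefficients are less than
$1/(2\delta)$ in absolute value. No two members $w<v$ of $S$ satisfy a short
relation. Indeed, the integers nearest to $vt$ and $wt$ would satisfy the same
relation, so that the first would be divisible by $v/\gcd(v,w)\le n^2$.

A tuple of speeds is \emph{$Q$-free} if it satisfies no nontrivial integer
relation with coefficients at most $Q$ in absolute value. Choose
$R_n\to\infty$ so slowly that each $R_n$-flat contains $o(n)$ speeds, and call
a tuple \emph{generic} if it is $n^{R_n}$-free. For fixed $k$, if $U$ is a
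generic $k$-tuple, then $(U,w)$ is generic for all but $o(n)$ speeds $w$. In
particular, all but $o(n^k)$ of the $k$-tuples are generic.

The indicator of $\|y\|<\delta$ is majorized by a multiple of a Fej\'er kernel
with degree less than $1/(2\delta)$ and coefficients $O(\delta)$. So for any
$k$-tuple $U$, $\Pr(U\subset S)$ is $O_k(\delta^k)$ times the number of short
relations on $U$, counting the zero relation. If $U$ is $n^3$-free, all short
relations on $(U,w)$ are proportional. For such $U$ we thus have
\begin{equation}
\label{eq:fejer}
\Pr(U\subset S)\ll_k n^{-k},\qquad \Pr(U\subset S,\ w\in S)\ll_k n^{-k}/X,
\end{equation}
where $X$ is the largest absolute value of a coefficient in the primitive
short relation on $(U,w)$ if there is one, and $X=n$ otherwise.

\begin{lemma}
\label{lem:indep}
For fixed $k$, uniformly for generic $U=(u_1,\dots,u_k)$, we have
$\Pr(U\subset S)=p_{u_1}\cdots p_{u_k}+o(n^{-k})$.
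\end{lemma}
\begin{proof}
We may take $t$ uniform in an interval whose length is divisible by all of the
moduli below. Let $a_i$ be the integer nearest to $u_it$. For any fixed $B$
and moduli $q_i\le n^B$, the Fourier coefficients of the point
$(u_it/q_i)_{i\le k}$ vanish at all nonzero frequencies up to $n^B$. By the
Erd\H os--Tur\'an--Koksma inequality \cite{DT},
\[
\Pr\big(\|u_it\|<\delta\hbox{ and }a_i\equiv r_i\ ({\rm mod}\ q_i)
\hbox{ for all }i\big)=\frac{(2\delta)^k}{q_1\cdots q_k}+O_k(n^{-B}).
\]
Condition on $\|u_it\|<\delta$ for all $i$. Fix $A$, and let
$s_1,\dots,s_k\le n^A$ have no prime factor above $n^2$. On the event that
$s_i\mid a_i$ for all $i$, sieve $\prod(a_i/s_i)$ by the primes up to $n^2$.
This is a sieve of dimension $k$ whose level may be taken to be any fixed
power of $n$. So by the fundamental lemma \cite[Ch.~6]{FI}, the probability
that the $n^2$-smooth part of $a_i$ is $s_i$ for all $i$ is
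\[
(1+o(1))\prod_{i\le k}\Big(\frac1{s_i}\prod_{p\le n^2}\Big(1-\frac1p\Big)\Big).
\]
The product is the corresponding natural density. Under natural density the
logarithm of the smooth part has mean $O(\log n)$, so these tuples $(s_i)$
account for density $1-O_k(1/A)$. Since $A$ is arbitrary, the two
distributions of smooth parts differ by $o(1)$ in total variation. The smooth
part of $a_i$ determines whether $u_i\in S$, and the lemma follows.
\end{proof}

Let $I_k$ be the number of generic ordered $k$-tuples $U$ in $S$. Say that
$w\in S\setminus U$ \emph{spoils} $U$ if $(U,w)$ is not generic, and let $B_k$
be the number of these $U$ that are spoiled.

\begin{lemma}
\label{lem:spoil}
For fixed $k$ we have $\E B_k=o(1)$.
\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:fejer}, the expected number of $U$ spoiled by some
$w$ with no short relation on $(U,w)$ is $O(n^k)\cdot o(n)\cdot n^{-k-1}=o(1)$.
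Discard such $U$. For each remaining spoiled $U$, choose a spoiler whose short
relation involves as few members of $U$ as possible, and let $U'$ be the tuple
of these members. We may assume that, for some fixed $j$, the expected number
of remaining $U$ with $|U'|=j$ is $\gg1$. We have seen that $j\ge2$.

The \emph{faces} of an edge are the tuples obtained by omitting one of its
speeds. Consider only edges for which the relation is short, the speeds are
distinct, and the faces are $n^3$-free. For a $j$-tuple $T$ in $S$, let $M(T)$
be the number of $w\in S$ that complete $T$ to such an edge. Give an edge in
$S$ the weight $1/\max M(T)$, with $T$ running over its faces, and give other
edges weight 0. Let $\mu(e)$ be the expectation of the weight of $e$ times the
number of $(k-j)$-tuples $W$ in $S$ such that $(T,W)$ is $n^3$-free for each
face $T$ of $e$. Then $\mu$ is symmetric. The edges with a given face have
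total weight $O(1)$, so \eqref{eq:fejer} gives both bounds in \eqref{eq:mu},
with some constant $K$.

It suffices now to show that $\mu$ has mass $\gg1$, for then, normalizing, we
contradict Proposition \ref{prop:edges}. Let $U,U'$ be as above, and let $F$
consist of $U'$ and the $M(U')\ge1$ members of $S$ completing it to an edge.
Let $T$ be a face of one of these edges, and let $w'\in S\setminus U'$ complete
$T$ to an edge. Combining the two relations gives a relation of $w'$ with $U'$
whose coefficients are at most $n^3$. So $w'$ spoils $U$. Its short relation
with $U$ is proportional to this one, as $U$ is generic, and it involves all of
$U'$ by minimality. Thus $w'\in F$, and $M(T)\le|F|-j=M(U')$. Hence the edges
with face $U'$ have total weight at least 1. The rest of $U$ may be used as $W$
for each of them, which proves the lemma.
\end{proof}

Let $N=|S|$ and $\lambda=\sum p_v\le2\delta|V|$. By Lemma \ref{lem:indep},
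$\E I_k=\lambda^k+o(1)$. Fix $M>2k$. Since $I_{k+1}\ge(N-k)(I_k-B_k)$,
\[
\E(I_k1_{N>M})\le\E B_k+\frac{\E I_{k+1}}{M-k}=O_k(1/M)+o(1).
\]
Further, $I_k=k!\binom Nk$ unless one of $B_1,\dots,B_{k-1}$ is nonzero, which
has probability $o(1)$. Therefore
\[
\E\Big(\binom Nk1_{N\le M}\Big)=\frac{\lambda^k}{k!}+O_k(1/M)+o(1).
\]
For odd $\ell$ we have $1_{N=0}\ge\sum_{k\le\ell}(-1)^k\binom Nk1_{N\le M}$.
Letting $n$, then $M$, then $\ell$ tend to infinity, we get
$\Pr(N=0)\ge e^{-\lambda}-o(1)$, which proves Proposition \ref{prop:poisson}.

\section{The proof of Proposition \ref{prop:edges}}

Assume that $V$ is diffuse and $\mu$ satisfies \eqref{eq:mu}. In this section
$C$ denotes a large constant depending only on $j$, not always the same one.
We use a large parameter $h$ and write $L=\log h$. Terms $o(1)$ and $o(L)$ in
the four lemmas refer to $h\to\infty$ and are uniform in $n$. We write $\HH$
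for Shannon entropy, $|\nu|$ for the mass of a measure $\nu$, and
$U=(u_1,\dots,u_j)$.

A measure on edges is \emph{$h$-cleared} if there are nonzero integers $d(u)$,
for $u\in V$, such that $\hgt(c_i/d(u_i))\le h$ for all $i$ throughout its
support. Then each speed occurs with at most $2h^2$ coefficients. A measure
$\nu\le\mu$ is \emph{regular at scale $h$} if it is symmetric and $h$-cleared,
$|\nu|\ge1/L$, and there is some $D\ge1$ with $D\le|c_i|\le Dh$ for all $i$
throughout its support. Probabilities then refer to $\nu/|\nu|$, which
satisfies \eqref{eq:mu} with $KL$ in place of $K$. We call $m_i=c_iu_i$ a
\emph{frequency} of the speed $u_i$.

\begin{lemma}
\label{lem:pieces}
Let $\nu$ be regular at a large scale $h$, and let $N=n/D$. There are at most
$h^C$ disjoint sets $A$ of integers, called pieces, such that
\[
N/h^C\le|A|\le h^CN,\qquad |A+A|\le h^C|A|,
\]
and $m_0$ lies in a piece with probability at least $1-1/h$. Each member of a
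piece is a frequency of at least $D/h^C$ speeds.
\end{lemma}
\begin{proof}
Let $Z$ be the set of integers that are frequencies of at least $D/h^{2j+3}$
speeds. Then $|Z|\le h^CN$. There are at most $(2h^2n)^j$ choices for
$U,c_1,\dots,c_j$, each of which determines $m_0$, and each edge has
probability at most $KL/(n^jD)$. So $\Pr(m_0\notin Z)\le h^{-2}$.

Suppose $X\subset Z$ and $\Pr(m_0\in X)\ge1/(2h)$. Each value of
$(m_1,\dots,m_j)$ has probability at most $(2Dh)^jKL/n^j\le h^C/N^j$. So
$m_0+\dots+m_j=0$ has at least $N^j/h^C$ solutions in $X\times Z^j$. Fixing
$m_3,\dots,m_j$ and using the Cauchy--Schwarz inequality twice, we find at
least $N^3/h^C$ solutions to $a+b=c+d$ in $X$. The Balog--Szemer\'edi--Gowers
theorem now gives a piece in $X$. Start with $X=Z$ and remove pieces for as
long as this is possible.
\end{proof}

Choose $x$ with the distribution of $u_0$, and then two independent edges
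$e,e'$ with $u_0=x$. We say a regular measure is \emph{spread} if
$\E\log\hgt(c_0'/c_0)\ge L/C$, with $C$ the constant arising in the next
proof. This means that no rescaling does much better than $h$.

\begin{lemma}
\label{lem:descent}
Fix a large $h_0$. For large $n$, and for each symmetric $\mu'\le\mu$ with
$|\mu'|\ge1/2$, there is a measure $\nu\le\mu'$ that is regular and spread at
some scale in $[h_0,n^C]$.
\end{lemma}
\begin{proof}
Start with $\mu_1=\mu'$, which is $h$-cleared for $h=n^2$. Give a pair of edges
$e,e'$ with the same $u_0=x$ the mass $\mu_1(e)\mu_1(e')/\mu_1(u_0=x)$, and
call the pair \emph{far} if $\hgt(c_0'/c_0)>\sqrt h$. Suppose the far pairs
have mass less than $L^{-1/4}$. For each $x$, redefine $d(x)$ as the best value
of $c_0'$. After deleting a symmetric set of edges of mass at most
$(j+1)L^{-1/4}$, the measure $\mu_1$ is $\sqrt h$-cleared. Replace $h$ by
$\sqrt h$ and repeat, stopping when the far pairs have mass at least
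$L^{-1/4}$ or when $h<h_0^2$. The total loss is $O((\log h_0)^{-1/4})$, so at
the end $|\mu_1|\ge1/4$ and $h\ge h_0$.

Call an edge \emph{balanced} if $|c_i|\ge|e|/h^{2j+2}$ for all $i$. If this
fails for $i=0$, then $U,c_1,\dots,c_j$ determine $|e|$ and leave at most
$2|e|/h^{2j+2}$ choices for $c_0$. So by \eqref{eq:mu} the unbalanced edges
have mass $O(h^{-2})$. Let $Y=h^{2j+4}$, and let class $l$ consist of the
speeds with $Y^l\le|d(u)|<Y^{l+1}$. In a balanced edge, $u_0$ and $u_1$ are in
equal or adjacent classes. Since $j\ge2$, the pair $(u_0,u_1)$ takes each value
with mass at most $K/n^2$. Hence the balanced edges with $u_0$ in a class of
size less than $n/\sqrt L$ have mass at most $3K/\sqrt L$. There are at most
$\sqrt L$ other classes. Also, a balanced edge with $u_0$ in class $l$ has all
$|c_i|$ in $[Y^{l-1},Y^{l+2}]$.

Suppose first that $h<h_0^2$. For some class, the balanced edges with $u_0$ in
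that class have mass at least $1/(8\sqrt L)$. Averaging over permutations, we
get a measure that is regular at the bounded scale $Y^3$. Take a piece $A$ from
Lemma \ref{lem:pieces}. There are $\gg n$ speeds with a frequency in $A$, and
by Freiman's theorem they lie in an $O(1)$-flat. This is impossible for large
$n$, as $V$ is diffuse.

So the far pairs have mass at least $L^{-1/4}$. For some class, the far pairs
of balanced edges with $u_0$ in that class have mass at least $L^{-3/4}/2$. Let
$\nu_0\le\mu_1$ be the marginal of the measure on these pairs, and let $\nu$ be
the average of $\nu_0$ over permutations. It is regular at scale $Y^3$. Given
$x$ and $c$, the edges with $u_0=x$ and $\hgt(c_0/c)\le h^{1/4}$ include no far
pair, so they carry at most half of $\nu_0(u_0=x)$. As $\nu\ge\nu_0/(j+1)!$, we
have for the measure $\nu$ that
\[
\Pr\big(\hgt(c_0'/c_0)>h^{1/4}\big)\ge\frac1{C|\nu|}
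\sum_x\frac{\nu_0(u_0=x)^2}{\nu(u_0=x)}\ge\frac1C,
\]
by the Cauchy--Schwarz inequality. Thus $\nu$ is spread.
\end{proof}

For the next two lemmas, let $\nu$ be regular and spread at a large scale
$h\le n^C$. A \emph{step} is an outcome of the Markov chain
\[
m,\quad x,\quad m',\quad x',\quad e,
\]
where each of $(x,m)$, $(x,m')$, $(x',m')$ is distributed as $(u_0,m_0)$, and
$e$ is a random edge conditioned on $u_1=x'$. We call $m$ the \emph{start} of
the step, $w=u_0$ its \emph{end}, and $P=(u_2,\dots,u_j)$ its \emph{pivots}.
With $\theta=c_1u_1/m$ and $\zeta_i=c_i/\theta$, we have
\begin{equation}
\label{eq:step}
-c_0w=\theta\Big(m+\sum_{i\ge2}\zeta_iu_i\Big),\qquad
\hgt(\theta)\le h^4,\qquad \hgt\Big(\frac{\zeta_i}{d(u_i)}\Big)\le h^5.
\end{equation}
Let $\zeta=(\zeta_2,\dots,\zeta_j)$. By \eqref{eq:mu} and symmetry,
\begin{equation}
\label{eq:pivots}
\HH(P\mid m,x')=\HH(P\mid x')=\HH(P\mid w)\ge(j-1)\log n-o(L).
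\end{equation}
We now show that many values of $\zeta$ are possible for a given start and
given pivots.

\begin{lemma}
\label{lem:gain}
There is a constant $\gamma\in(0,1)$, depending only on $j$, such that with
probability at least $\gamma$ a step satisfies
\begin{equation}
\label{eq:gain}
\Pr(\zeta\mid m,P)\le h^{-4\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
We use two remarks about a random nonzero integer $c$ and a random positive
divisor $g$ of $c$. First, if $\log|c|$ lies in a known interval of length
$O(L)$, then by specifying the sign and dyadic range of $c$ we get
\begin{equation}
\label{eq:code}
\HH(c\mid g)\le\E\log|c/g|+o(L).
\end{equation}
Second, for fixed $\epsilon>0$, Gibbs' inequality gives
\begin{equation}
\label{eq:div}
\HH(g\mid c)\le\epsilon\,\E\log g+\E\log\tau_\epsilon(c),\qquad
\tau_\epsilon(c):=\sum_{l\,\mid\,c}l^{-\epsilon}.
\end{equation}
For $|c|\le h^2$ we have $\tau_\epsilon(c)\le\tau_0(c)=h^{o(1)}$. We also have
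$\E\log\tau_\epsilon(c_i)=o(L)$. Indeed, $c_0$ takes each value with
probability at most $(2h^2)^jKL/D$, and each fixed power $\tau_\epsilon^q$ has
a finite mean value. So
$\E\log\tau_\epsilon(c_0)\le q^{-1}\log\E\tau_\epsilon(c_0)^q\le
CL/q+O_{q,\epsilon}(1)$ for every $q$.

Let $g_i$ be the greatest common divisor of the coefficients other than $c_i$,
and put
\begin{gather*}
\Phi=\E\log|c_0|,\qquad \Psi=\E\log g_0,\qquad F=\HH(c_0\mid u_0),\\
\Delta=\HH(c_2/c_1,\dots,c_j/c_1\mid U),\qquad \Gamma=\HH(\zeta\mid m,P).
\end{gather*}
Since $\zeta_i=(c_i/c_1)(m/x')$, conditioning on $x'$ shows that
$\Gamma\ge\Delta$. We look for a second bound that is useful when $\Delta$ is
small.

By \eqref{eq:mu} and \eqref{eq:code},
\[
\HH(e\mid U)\ge\Phi-o(L),\qquad
\HH(c_1,\dots,c_j\mid U)\le\Delta+\Psi+o(L).
\]
Now $g_1\mid c_2$, $g_2\mid c_1$, and $g_1g_2\mid c_0$, since $g_1,g_2$ are
coprime. Reveal $c_1,\dots,c_j$, then $g_1,g_2$, and then $c_0$. By
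\eqref{eq:code} and \eqref{eq:div} with $\epsilon=1/4$,
\[
\HH(e\mid U)\le(\Delta+\Psi)+\Psi/2+(\Phi-2\Psi)+o(L).
\]
So $\Psi\le2\Delta+o(L)$. As $U,c_1,\dots,c_j$ determine $m_0$, it follows that
\begin{equation}
\label{eq:cluster}
\HH(x\mid m)=\HH(u_0\mid m_0)\ge\HH(e\mid U,c_1,\dots,c_j)\ge\Phi-3\Delta-o(L).
\end{equation}

Write $m'/m=b/a$ in lowest terms, with $a>0$. Then $a,|b|\le h^2$. They have
the same distribution and $\nu$ is spread, so $\E\log a\ge L/C$. Since $a$
divides $m/x$, we have $\HH(x\mid m,m')\le\Phi-\E\log a+o(L)$, and so
\[
\HH(m'\mid m)=F+\HH(x\mid m)-\HH(x\mid m,m')\ge F+\E\log a-3\Delta-o(L).
\]
Next let $c=m'/x'$ and $f=\gcd(b,c)$. Given $b$ there are $h^{o(1)}$ choices
for $f$, so
\[
\HH(x'\mid m')=\HH(x'\mid m,m')\le\Phi-\E\log f+o(L).
\]
With \eqref{eq:code} and \eqref{eq:cluster} this gives
$\HH(f)\le\E\log f+o(L)\le3\Delta+o(L)$. The fraction $x'/m=b/(ac)$ together
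with $f$ determines $|b|$ and $|ac|$. Also $\HH(a\mid ac)=o(L)$, by
\eqref{eq:div} with $\epsilon$ arbitrarily small. Hence
$\HH(m'\mid m,x')\le3\Delta+o(L)$, and
\begin{align*}
\HH(x'\mid m)&=\HH(m'\mid m)+\HH(x'\mid m')-\HH(m'\mid m,x')\\
&\ge F+\Phi+\E\log a-9\Delta-o(L).
\end{align*}
On the other hand, $m,\zeta,c_2$ determine the frequency $c_1x'$ of $x'$. So by
\eqref{eq:pivots} and \eqref{eq:code},
\[
\HH(x'\mid m)\le\HH(x'\mid m,P)+o(L)\le\Gamma+F+\Phi+o(L).
\]
Thus $10\Gamma\ge\Gamma+9\Delta\ge\E\log a-o(L)$, so that $\Gamma\ge L/C$.
Given $m$ and $P$ there are at most $h^C$ values of $\zeta$, and the lemma
follows.
\end{proof}

Let $R$ be a large constant depending only on $j$. Choose $R$-flats
$\Pi_1,\Pi_2,\dots$ in turn, each containing as many speeds as possible that
are not in the earlier ones. The \emph{index} of a speed is the least $i$ such
that it lies in $\Pi_i$. By this choice, for each positive integer $I$,
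\begin{equation}
\label{eq:greedy}
\hbox{every $R$-flat has at most $n/I$ speeds of index greater than $I$.}
\end{equation}
The index does not depend on $\nu$.

\begin{lemma}
\label{lem:low}
With probability at least $\gamma/2$, a step satisfies \eqref{eq:gain} and has
a pivot of index at most $h^\gamma$.
\end{lemma}
\begin{proof}
Suppose not. Then with probability at least $\gamma/2$, \eqref{eq:gain} holds
and all pivots have index greater than $h^\gamma$. Let $\sigma$ be the
distribution of a step conditioned on this event.

The variable $\log(n^{j-1}\Pr(P\mid m))$ has mean $o(L)$ by \eqref{eq:pivots},
and it is less than $-s$ with probability at most $e^{-s}$. So it is at most
$\gamma L/8$ with probability $1-o(1)$, and likewise with $w$ in place of $m$.
For any variables $X,Y$, we have $\sigma(X\mid Y)\le h^{\gamma/8}\Pr(X\mid Y)$
unless $\sigma(Y)<(2/\gamma)h^{-\gamma/8}\Pr(Y)$. Hence with
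$\sigma$-probability $1-o(1)$,
\begin{equation}
\label{eq:tame}
\sigma(P\mid m),\ \sigma(P\mid w)\le h^{\gamma/4}n^{1-j},\qquad
\sigma(\zeta\mid m,P)\le h^{-3\gamma}.
\end{equation}

\smallskip\noindent\emph{A random walk.}
To make a \emph{move} from $m$, choose a step from $\sigma$ conditioned on its
start being $m$. Then choose a second step, marked with stars, from $\sigma$
conditioned on having the same end, and go to its start $m^*$. By
\eqref{eq:step},
\[
m^*=\kappa\Big(m+\sum\zeta_iu_i\Big)-\sum\zeta_i^*u_i^*,\qquad
\kappa=\frac{\theta c_0^*}{\theta^*c_0},\qquad\hgt(\kappa)\le h^{10}.
\]
A move has $p=2(j-1)$ pivots. It is \emph{tame} if both steps satisfy
\eqref{eq:tame}. Given $m$, the probability of a tame move with prescribed
pivots is at most $h^{\gamma/2}n^{-p}$, and it is at most $h^{-2\gamma}n^{-p}$
if $\zeta$ is also prescribed.

For fixed $r$, let $z_0,\dots,z_r$ be a walk of $r$ moves, with $z_0$
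distributed as $m$ is under $\sigma$. Each $z_i$ has this same distribution. So
with probability $1-o(1)$ all moves are tame and $z_r$ lies in a piece. Let $G$
be the list consisting of $z_0$ and the $pr$ pivots, and let $G_i$ be $G$ with
the pivots of the last $i$ moves omitted. The walk expresses $z_r$ as a linear
combination of $z_0$ and the numbers $d(u)u$, for $u$ running over the pivots.
Let $\beta_i$ be the vector of the $p$ coefficients belonging to the $i$th move
from the end. Its entries are nonzero and have height at most $h^{15i}$, and
the coefficient of $z_0$ has height at most $h^{10r}$.

Suppose $G$ and $\beta_1,\dots,\beta_i$ are prescribed. There are at most $h^C$
choices for $\zeta_2$ in the earliest of the last $i$ moves, and each choice
determines the product of the $i$ multipliers $\kappa$. After that, the vector
$\zeta$ of each of these moves is determined by the preceding moves. Therefore
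\[
\Pr(\hbox{tame},\,G,\,\beta_1,\dots,\beta_i)\le\Pr(G_i)\,n^{-pi}h^{C-2\gamma i}.
\]
Let $\ell\le h^C$ be the number of pieces. For a piece $A$, call $(G,A)$
\emph{good} if
\[
\pi(G,A):=\Pr(\hbox{tame},\,G,\,z_r\in A)>\frac{\Pr(G_i)n^{-pi}}{h\ell}
\qquad(1\le i\le r).
\]
The other pairs have total $\pi$-mass at most $r/h$. For a good pair,
conditionally on the event defining $\pi(G,A)$,
\begin{equation}
\label{eq:many}
\hbox{each value of $(\beta_1,\dots,\beta_i)$ has probability at most
$h^{C-2\gamma i}$.}
\end{equation}
Here $C$ does not depend on $r$.

\smallskip\noindent\emph{A base for the digits.}
Write $A'=A-A$. Call a piece $A$ \emph{rich} if there are a rational $\alpha$
and a set $T$ with
\[
|\alpha|\ge h^{1/C},\qquad \hgt(\alpha),\,|T|\le h^C,\qquad
A+\alpha A'\subset A'+T.
\]
We claim that $z_r$ lies in a rich piece with probability $1-o(1)$. This
statement does not depend on $r$, so to prove it we take $r=r_0$, a constant
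for which the bound in \eqref{eq:many} with $i=r_0$ is at most $1/h$. It
suffices to show that $A$ is rich if the good pairs $(G,A)$ have total
$\pi$-mass at least $1/(h\ell)$.

For each such pair, some pivot's coefficient takes $M\ge h^{1/(pr_0)}$ values.
At least half of them have the same sign. Among these, either two have ratio at
least $\sqrt M$, or two have ratio $1+O((\log M)/M)$. So there are two values
$b,b'$ such that $\alpha=b/b''$ has $|\alpha|\ge\sqrt M$, where $b''$ is $b'$
or $b-b'$. There are at most $h^C$ possibilities for the position of this pivot
and the two full coefficient vectors. Also
$\pi(G,A)\le\Pr(z_0)h^{r_0}n^{-pr_0}$. By the pigeonhole principle we may fix
the position, the two vectors, $z_0$, and the other pivots, and still have at
least $n/h^C$ values of this pivot $u$. Since $|d(u)|\le Dh^2$, the numbers
$d(u)u$ form a set $X$ with $|X|\ge|A|/h^C$, and each of $bX$ and $b'X$ lies in
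a translate of $A$.

So with $B=b''X$, each of $B$ and $\alpha B$ lies in a translate of $A'$. By
the Pl\"unnecke--Ruzsa inequality and the covering lemma, $A$ is covered by
$h^C$ translates of $B-B$. Thus $\alpha A$ is covered by $h^C$ translates of
$A'+A'$, and $A+\alpha A'$ by $h^C$ translates of $A+A'+A'+A'+A'$. The same two
results cover this last set by $h^C$ translates of $A'$, proving the claim.

For a rich piece, induction on $J$ gives
\begin{equation}
\label{eq:sumset}
|A+\alpha A+\dots+\alpha^{J-1}A|\le|A'|\,|T|^J\le nh^{CJ}.
\end{equation}

\smallskip\noindent\emph{Too many sums.}
Now let $r$ be a large constant, with $R>pr$. Call $G$ \emph{independent} if no
pivot lies in the $R$-flat generated by $z_0$ and the earlier pivots. All
pivots have index greater than $h^\gamma$, so by \eqref{eq:greedy} the
probability that the walk is tame and $G$ is not independent is
$O_r(h^{\gamma/2-\gamma})=o(1)$. Hence there is a good pair $(G,A)$ with $G$
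independent and $A$ rich. Fix it, and condition on the event defining
$\pi(G,A)$.

Choose an integer $q$, depending only on $j$, with $|\alpha|^q\ge h^{46}$, and
let $J=\lceil(\log n)/L\rceil+qr$. Take $J$ independent copies of the
conditioned walk, numbered $0,\dots,J-1$, and put
\[
\Sigma_i=\sum_{l<J}\alpha^l\beta_i^{(l)},\qquad
E_i=\HH(\beta_1,\dots,\beta_i),\qquad E_0=0.
\]
Rationals of height at most $h^{15i}$ have size at most $h^{15i}$ and are
$h^{-30i}$ apart. So if we know $\beta_i^{(l)}$ for all $l$ not divisible by
$qi$, then $\Sigma_i$ determines the remaining $\beta_i^{(l)}$, of which there
are at least $J/(qi)$. Conditioning also on $\beta_1,\dots,\beta_{i-1}$ in
every copy, we get
\[
\HH(\Sigma_i\mid\Sigma_1,\dots,\Sigma_{i-1})\ge\frac J{qi}(E_i-E_{i-1}).
\]
By \eqref{eq:many}, $E_i\ge(2\gamma i-C)L$. Partial summation now gives
\[
\HH(\Sigma_1,\dots,\Sigma_r)\ge\frac Jq\sum_{i<r}\frac{E_i}{i(i+1)}
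\ge\frac{JL}q(2\gamma\log r-C).
\]
But by \eqref{eq:sumset} and $n\le h^J$, the number $\sum_l\alpha^lz_r^{(l)}$
has entropy at most $CJL$. None of these constants depends on $r$ or $R$. So
for $r$ large in terms of $j$, two different values of
$(\Sigma_1,\dots,\Sigma_r)$ give the same number. Subtracting, we have a linear
relation among the members of $G$ that involves a pivot. As $h\le n^C$, its
coefficients have height at most $n^2h^{O_r(J)}=n^{O_r(1)}$. Solve for the last
pivot that occurs. For $R$ large in terms of $r$, this contradicts the
independence of $G$.
\end{proof}

We can now finish the proof. Fix a large $h_0$. Applying Lemma
\ref{lem:descent} repeatedly, we find measures $\nu_s$, regular and spread at
scales $h_s\in[h_0,n^C]$, with $\sum\nu_s\le\mu$ and $\sum|\nu_s|\ge1/2$. For
each $s$, take $|\nu_s|$ times the distribution of a step for $\nu_s$, and
restrict it to the event in Lemma \ref{lem:low}. Let $\rho$ be the sum of these
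measures, each step carrying its label $s$. Then $|\rho|\ge\gamma/4$, and the
image of $\rho$ on edges is at most $\mu$.

Discard the steps whose end $w$ has $\rho(w)<\gamma/(8n)$, leaving mass at
least $\gamma/8$. Give a pair of remaining steps $\omega,\omega^*$ with the
same end $w$ the mass $\rho(\omega)\rho(\omega^*)/\rho(w)$, and keep only the
pairs with $h_{s^*}\le h_s$. These have mass at least $\gamma/16$. For such a
pair, let $u$ be the first pivot of $\omega^*$ with index at most
$h_{s^*}^\gamma$, and let $\Pi$ be the flat with that index. Let $P^*$ be the
$j-1$ speeds in the edge of $\omega^*$ other than $w$ and $u$. As before,
$m,P,\zeta$ belong to $\omega$. From \eqref{eq:step} and the edge of
$\omega^*$,
\begin{equation}
\label{eq:last}
\kappa u=m+\sum\zeta_iu_i+(\hbox{a rational combination of }P^*),
\end{equation}
where $\kappa$ and all other coefficients have height at most $n^C$.

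Let $R'$ be a large constant depending on $R$ and $j$. Call $(P,P^*,\Pi)$
\emph{degenerate} if some member of the list $P,P^*$ lies in the $R'$-flat
generated by the earlier members and the generators of $\Pi$. By \eqref{eq:mu}
and the lower bound on $\rho(w)$,
\begin{equation}
\label{eq:dens}
\rho(P\mid w)\ll n^{1-j},\qquad \rho(P^*\mid w)\ll n^{1-j},\qquad
\rho(P^*,u)\ll n^{-j},
\end{equation}
with constants independent of $h_0$. So each value of $(P,P^*,u)$ has mass
$O(n^{1-2j})$. Since $V$ is diffuse, the degenerate pairs have mass tending to
0 as $n\to\infty$.

Finally, fix $s,m,P,P^*$. If $(P,P^*,\Pi)$ is not degenerate, then at most one
$\zeta$ occurs in \eqref{eq:last} with $u\in\Pi$, as we see by subtracting two
such equations. Since $\Pi$ has index at most $h_s^\gamma$, at most
$h_s^\gamma$ values of $\zeta$ occur in nondegenerate pairs. By
\eqref{eq:gain}, for each of them the steps $\omega$ with these values of
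$s,m,P,\zeta$ have $\rho$-mass at most $|\nu_s|\Pr(m,P)h_s^{-4\gamma}$, the
probability being that for $\nu_s$. Multiplying by the bound for
$\rho(P^*\mid w)$ in \eqref{eq:dens} and summing over $s,m,P,P^*$, we find
that the nondegenerate pairs have mass
\[
\ll\sum_s|\nu_s|h_s^{-3\gamma}\le h_0^{-3\gamma}.
\]
If $h_0$ and then $n$ are large, the total mass is less than $\gamma/16$. This
contradiction proves Proposition \ref{prop:edges}.

\end{document}
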